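\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{subsection}

\newcommand{\sL}{\mathsf L}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\oCh}{\overline{\mathrm{Ch}}{}}
\newcommand{\hCh}{\widehat{\mathrm{Ch}}{}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\gr}{\mathrm{Gr}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
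\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Commutators and the Decomposition of Arakelov Chow Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
Assuming local and global standard conjectures, Shou-Wu Zhang split the Arakelov Chow group of a polarized arithmetic variety into three canonical pieces, and obtained from this his $\sL$-liftings and $\sL$-height pairing. We give a short proof of this theorem under the same assumptions. The splitting is obtained in closed form by taking two commutators with $\Lambda$ in the identity which says that vertical cycles vanish on the generic fiber. We also recover his comparison between the conjectures of Gillet--Soul\'e and of Beilinson.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a regular scheme, flat and projective of relative dimension $n$ over the integers of a number field $K$, and let $\sL$ be the Lefschetz operator of an ample hermitian line bundle. In \cite{Zh}, Zhang defines a group $\oCh^*(X)$ of arithmetic cycles with harmonic curvature at all places. It is filtered, with three graded pieces: the cohomology classes $A^*(X_K)$ of cycles, the homologically trivial cycles $\Ch^*(X_K)^0$, and a group $B^*(X)$ of vertical cycles. His main theorem \cite[Theorem 2.2.1]{Zh}, which is conditional on standard conjectures, splits this filtration canonically. It then expresses $\sL$, its companion $\Lambda$, and the intersection pairing in terms of the three pieces and an isomorphism $\beta: A^*(X_K)\to B^{*+1}(X)$. The purpose of this paper is to give a simpler proof.

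For arithmetic surfaces, the theorem goes back to Arakelov \cite{Ar} and to the index theorem of Faltings and Hriljac \cite{Fa,Hr}. In higher dimension, Beilinson and Bloch \cite{Be,Bl} introduced the height pairing on $\Ch^*(X_K)^0$, and Gillet--Soul\'e \cite{GS90,GS94} introduced arithmetic Chow groups together with analogues of Grothendieck's conjectures \cite{Gr}. K\"unnemann \cite{Ku95} reduced these analogues to cycles which are harmonic at infinity. Takeda \cite{Ta} deduced them, after rescaling the metric, from conjectures on heights, regulators and cycles on the fibers. Harmonic forms at semistable places are due to Bloch--Gillet--Soul\'e and K\"unnemann \cite{BGS,Ku98}.

The core of Zhang's theorem is a statement about Lefschetz modules. His proof first removes the middle piece by splitting two extensions. It then builds the section and $\beta$ on primitive classes, extends them along the Lefschetz decomposition with correction terms, and identifies $\Lambda$ through its commutation relation. A second reduction and a case analysis handle the pairing. Here we start from $\Lambda$ and write the splitting down at once, so that none of these steps is needed. Two further facts come out of the argument. Write $\cl:\oCh^*(X)\to A^*(X_K)$ for the class map.
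\begin{itemize}
\item {\em The inverse of $\beta$ is $\cl\circ\Lambda$. The $\sL$-lifting of a cycle $z$ is its unique admissible lifting $z^\sL$ with $\cl(\Lambda z^\sL)=\Lambda\,\cl(z)$.}
\item {\em Hard Lefschetz for the three graded pieces, which is an input to \cite[Theorem A.2.1]{Zh}, follows from the local conjectures and the conjecture of Gillet--Soul\'e.}
\end{itemize}

The closest earlier construction we know is Deligne's canonical grading of a filtration preserved by a nilpotent operator; see \cite{KP} and \cite[\S6]{BPR}. In finite dimension, Zhang's splitting is an instance of it. Deligne obtains his grading by correcting an arbitrary one step by step. To reach Zhang's theorem that way, one must then invert $\beta$, compute $\Lambda$, compare the two uniqueness conditions, and treat the pairing. We do not use Deligne's theorem, but we borrow from its proof the idea of letting $\mathfrak{sl}_2$ act on spaces of maps. Splitting off both outer pieces with one invertible composite is a device found in de Cataldo \cite[\S2.2]{dC}, with a power of $\sL$ in place of our commutators. The invertibility of $\cl\circ\Lambda$ is analogous to the classical test for the cohomology of a monad to be trivial on a line \cite[Chapter II]{OSS}.

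We now describe the three parts of the paper.

\subsubsection*{Local cycles}
Section \ref{sec-loc} recalls the local conjectures, defines harmonic forms, and shows that homologically trivial admissible classes have no curvature. This is needed to make sense of the theorem. The results of this section are Zhang's. We include proofs so that only definitions and conjectures are taken from \cite{Zh}.

\subsubsection*{Global cycles}
Section \ref{sec-glb} states the decomposition theorem (Theorem \ref{thm-main}) and the comparison of conjectures (Theorem \ref{thm-comp}), and reduces both to linear algebra.

\subsubsection*{Lefschetz modules}
The new argument is in \S\ref{ss-three}. Let $\iota$ be the inclusion of the bottom piece of the filtration and $\pi$ the projection to the top piece. For a map $f$, put $f'=\Lambda f-f\Lambda$. Then $\iota''=0$ and $\pi''=0$. Differentiating $\pi\iota=0$ twice gives
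$$\pi\iota'=-\pi'\iota,\qquad \pi'\iota'=0.$$
The map $\pi\iota'$ is invertible, essentially because its kernel and cokernel would otherwise be symmetric about two different centers. The decomposition is then
$$\Img\iota'\ \oplus\ (\Ker\pi\cap\Ker\pi')\ \oplus\ \Img\iota .$$

\section{Local cycles}\label{sec-loc}

In this section we set up harmonic forms on one fiber, following \cite[\S1]{Zh}. We first fix terminology for the whole paper.

An {\em $\sL$-module} is a graded vector space $A^*$ with finitely many nonzero degrees and an operator $\sL$ of degree $1$. Its dimension may be infinite. It is a {\em Lefschetz module with center $m/2$} if $\sL^{m-2i}:A^i\to A^{m-i}$ is bijective for all $i\le m/2$. For such $i$, an element of $A^i$ killed by $\sL^{m+1-2i}$ is {\em primitive}. A pairing is {\em $\sL$-adjoint} if $(\sL x,y)=(x,\sL y)$. A Lefschetz module over $\BQ$ or $\BR$ with a symmetric $\sL$-adjoint pairing on $A^*\times A^{m-*}$ is {\em polarized} if
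$$(-1)^i(x,\sL^{m-2i}x)>0\qquad\text{for all nonzero primitive }x\in A^i.$$
The pairing is then non-degenerate. Thus ``polarized'' means that the standard conjectures of both Lefschetz and Hodge type hold.

\subsection{Cycles on a degenerate fiber}

Let $X$ be regular, flat and projective of relative dimension $n$ over a complete discrete valuation ring with separably closed residue field. Let $i:X_s\to X$ be the special fiber, suppose the generic fiber $X_\eta$ is smooth, and fix an ample line bundle. Using the weight filtration on $\ell$-adic cohomology \cite{De,It}, abbreviate $\gr^W_{2j}H^{2j}(-)(j)$ to $T^j(-)$. Localization gives an exact sequence
$$T^*_{X_s}(X)\overset{\mu}{\lra}T^*(X_s)\lra T^*(X_\eta).$$
The first two terms are dual to each other, and $\mu$ is symmetric for this duality. The classes of the rational Chow homology and Chow cohomology of $X_s$ form subspaces
$$A_{n+1-*}(X_s)\subset T^*_{X_s}(X),\qquad A^*(X_s)\subset T^*(X_s),$$
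and $\mu$ restricts to $i^*i_*:A_{n+1-*}(X_s)\to A^*(X_s)$. Denote the kernel, image and cokernel of $i^*i_*$ by $A^\psi_{n+1-*}$, $A^*_\varphi$ and $A^*_\psi$. The last two carry the pairings $(\mu x,\mu y)_\varphi=(\mu x,y)$ and $(a,b)_\psi=(a,b\cap[X_s])$.

\begin{conj}[{\cite[Conjectures 1.1.2--1.1.4]{Zh}}]\label{conj-loc}
\leavevmode
\begin{enumerate}
\item The pairing $A^*(X_s)\times A_*(X_s)\to\BQ$ is perfect.
\item $A^*_\psi$ and $A^*_\varphi$ are polarized, with centers $n/2$ and $(n+1)/2$.
\end{enumerate}
\end{conj}

Part 1 forces finite dimension, as the pairing comes from one on finite-dimensional $\BQ_\ell$-spaces. If $X_s$ is smooth, then $i^*i_*=0$ and part 1 follows from part 2. We assume the conjecture for the rest of this section.

\subsubsection*{Harmonic forms}
By part 1 and the symmetry of $\mu$, the annihilator of $A_*^\psi$ is $A^*_\varphi$. So $A^\psi_{n+1-*}$ is dual to $A_\psi^{n+1-*}$, and is Lefschetz with center $(n+2)/2$. Proposition \ref{prop-two} now gives a unique $\sL$-stable complement and a unique $\sL$-linear section of $i^*i_*$:
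\begin{equation}\label{eq-harm}
A^*(X_s)=A^*_\varphi\oplus\CA^*_\psi,\qquad \sigma:A^*_\varphi\lra A_{n+1-*}(X_s).
\end{equation}
Elements of $\CA^*_\psi$ are called {\em harmonic}. They are orthogonal to $\Img\sigma$ by Corollary \ref{cor-wt}(2).

\subsubsection*{Archimedean analogue}
For a complex projective manifold $X_s$ with a K\"ahler form, $A^j(X_s)$ is the space of closed real $(j,j)$-forms, $A_{n+1-j}(X_s)$ is the space of real $(j-1,j-1)$-forms modulo $\Img\partial+\Img\bar\partial$, and $i^*i_*=dd^c$. The kernel and cokernel are the real parts of $H^{j-1,j-1}$ and $H^{j,j}$. Part 2 of the conjecture is a theorem here, by Hodge theory for $A_\psi^*$ and by K\"unnemann for $A^*_\varphi$ (\cite[Lemma 10.4]{Ku94}, \cite[Theorem 1.2]{Ku95}). Hence \eqref{eq-harm} and the orthogonality hold as before. By uniqueness, $\CA^*_\psi$ consists of the usual harmonic forms.

\subsection{Admissible cycles}

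The {\em curvature} of a cycle on $X$ is its restriction to $A^*(X_s)$. The cycle is {\em admissible} when its curvature is harmonic.

\begin{prop}\label{prop-flat}
An admissible cycle which is homologically trivial on the geometric generic fiber has curvature zero.
\end{prop}

\begin{proof}
In the archimedean case, an exact harmonic form vanishes. In the other case we follow \cite[Theorem 1.3.3]{Zh}. The map $A^*_\psi\to T^*(X_\eta)$ is injective. Indeed, if $a\in A^*(X_s)$ equals $\mu h$, then $(a,y)=(\mu y,h)=0$ for all $y\in A_*^\psi$, so $a\in A^*_\varphi$. With $I$ the inertia group, the Hochschild--Serre sequence reads
$$0\lra\gr^W_{2*}\big(H^{2*-1}(X_{\bar\eta})_I(-1)\big)(*)\lra T^*(X_\eta)\lra\gr^W_{2*}H^{2*}(X_{\bar\eta})^I(*)\lra0.$$
By the hard Lefschetz theorem \cite[4.1.1]{De}, the left and right terms are Lefschetz with centers $(n+1)/2$ and $n/2$. View them as $\BQ$-spaces. The kernel of the map from $A_\psi^*$ to the right term is Lefschetz with center $n/2$, by Corollary \ref{cor-wt}(1). It embeds in the left term, so it is zero by Lemma \ref{lem-wt}. The curvature in question therefore lies in $A^*_\varphi\cap\CA^*_\psi=0$.
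\end{proof}

\section{Global cycles}\label{sec-glb}

In this section we state the two global theorems and deduce them from the appendix.

\subsection{Arakelov Chow groups}

Let $S$ be $\Spec\CO_K$ for a number field $K$, or a smooth projective curve with function field $K$. Let $f:X\to S$ be flat and projective, with $X$ regular and $X_K$ smooth and geometrically connected of dimension $n$. Fix an ample line bundle $L$, hermitian in the first case. All groups of cycles now have real coefficients.

We use the group $\hCh^*(X)$ of \cite[\S2.1]{Zh}. Over a number field, it is the real arithmetic Chow group of Gillet--Soul\'e modulo the cycles which are homologically trivial in a closed fiber. Over a function field, it is the group of cycles on $X$ modulo homological equivalence. It has a symmetric $\sL$-adjoint intersection pairing in total degree $n+1$. Its quotient by the vertical classes is $\Ch^*(X_K)$; over a function field we take this as the meaning of the symbol.

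For a place $s$, the groups $A^*(X_s)$, $A_*(X_s)$, etc.\ are the Galois invariants in the groups of \S\ref{sec-loc}, tensored with $\BR$. There are $\sL$-linear maps
$$A_{n+1-*}(X_s)\overset{i_{s*}}\lra\hCh^*(X)\overset{\omega_s}\lra A^*(X_s)$$
with composite $i^*i_*$, while $\omega_ti_{s*}=0$ for $t\ne s$. The projection formula takes the form
\begin{equation}\label{eq-proj}
(x,i_{s*}y)=w_s\,(\omega_sx,y)
\end{equation}
with a constant $w_s>0$. We assume Conjecture \ref{conj-loc} at every closed point of $S$.

\begin{conj}[Gillet--Soul\'e, in the form {\cite[Conjecture 2.1.1]{Zh}}]\label{conj-gs}
The module $\hCh^*(X)$ is polarized with center $(n+1)/2$.
\end{conj}

The {\em Arakelov Chow group} $\oCh^*(X)$ is the submodule of classes $x$ such that every $\omega_sx$ is harmonic.

\begin{lem}\label{lem-adm}
Conjecture \ref{conj-gs} holds if and only if $\oCh^*(X)$ is polarized with center $(n+1)/2$.
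\end{lem}

\begin{proof}
By \eqref{eq-harm}, there is a decomposition of $\sL$-modules
$$\hCh^*(X)=\oCh^*(X)\oplus\bigoplus_si_{s*}\sigma A^*_\varphi(X_s),$$
with finitely many nonzero terms. It is orthogonal by \eqref{eq-proj}, since $\CA^*_\psi\perp\Img\sigma$. The term at $s$ is $A_\varphi^*(X_s)$ with its pairing multiplied by $w_s$, and so it is polarized.
\end{proof}

\subsubsection*{Filtrations}
Put $F^0=\oCh^*(X)$. Let $F^1$ consist of the classes in $F^0$ which are homologically trivial on $X_{\bar K}$, and let $F^2=B^*(X)$ consist of the vertical classes with zero curvature. The graded pieces are
$$G^0=A^*(X_K),\qquad G^1=\Ch^*(X_K)^0,\qquad G^2=B^*(X).$$
Proposition \ref{prop-flat} and \eqref{eq-proj} give $(F^1,F^2)=0$. The pairing induced on $G^1$ is the Beilinson--Bloch height pairing $(\cdot,\cdot)_{\mathrm{BB}}$. By a {\em splitting} we mean a triple of graded linear sections $\alpha^j:G^j\to F^j$, or equivalently the resulting isomorphism $\alpha:\bigoplus G^j\to F^0$. Note that $\alpha^2$ is always the inclusion.

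\subsection{Decompositions}

The following is \cite[Theorem 2.2.1]{Zh}, with the first assertion and the formula for $\beta^{-1}$ added. The operator $\Lambda$ of a Lefschetz module is recalled in Appendix \ref{sec-lef}.

\begin{thm}\label{thm-main}
Assume Conjectures \ref{conj-loc} and \ref{conj-gs}. Then $G^j$ is Lefschetz with center $(n+j)/2$ for $j=0,1,2$. Exactly one splitting $\alpha$ of $\oCh^*(X)$ satisfies
\begin{equation}\label{eq-char}
\sL\alpha^1=\alpha^1\sL,\qquad \sL\alpha^0\equiv\alpha^0\sL\ \ (\mathrm{mod}\ \Img\alpha^2),\qquad \Lambda\alpha^0\equiv\alpha^0\Lambda\ \ (\mathrm{mod}\ \Img\alpha^1).
\end{equation}
This splitting has the following properties.
\begin{enumerate}
\item $\alpha^1$ carries the Beilinson--Bloch pairing to the intersection pairing.
\item $\Img\alpha^0$ is orthogonal to itself and to $\Img\alpha^1$.
\item The map $\cl\circ\Lambda:B^{*+1}(X)\to A^*(X_K)$ is an $\sL$-linear isomorphism. If $\beta$ is its inverse, then
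\begin{equation}\label{eq-mat}
\alpha^{-1}\sL\alpha=\begin{pmatrix}\sL&0&0\\0&\sL&0\\\beta&0&\sL\end{pmatrix},\qquad
\alpha^{-1}\Lambda\alpha=\begin{pmatrix}\Lambda&0&\beta^{-1}\\0&\Lambda&0\\0&0&\Lambda\end{pmatrix}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
The module $\oCh^*(X)$ is polarized by Lemma \ref{lem-adm}. Choose a closed point $s$ with $X_s$ smooth. By smooth proper base change, $\omega_s$ embeds $G^0$ in $A^*(X_s)$, a finite-dimensional Lefschetz module with center $n/2$. Each nonzero element of $A^*(X_s)$ pairs nontrivially with some $y\in A_*(X_s)$, and $i_{s*}y\in F^2$ because $i^*i_*=0$. By \eqref{eq-proj}, no nonzero element of $G^0$ is orthogonal to $F^2$. So Proposition \ref{prop-pol} gives the first assertion. Theorem \ref{thm-three} and Proposition \ref{prop-pair} give the others.
\end{proof}

\begin{example}
Let $\epsilon\in B^1(X)$ be the pullback of a class of degree one on $S$, and write $\Lambda\epsilon=\lambda[X]$. Pair this with $\sL^{n+1}[X]$. Since $\Lambda\sL^{n+1}[X]=(n+1)\sL^n[X]$, we get $\lambda\,c_1(L)^{n+1}=(n+1)c_1(L_K)^n$. Hence $\beta[X_K]=\lambda^{-1}\epsilon$, where $\lambda^{-1}$ is the normalized height of $X_K$. This agrees with \cite[Example 2.2.2]{Zh}.
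\end{example}

\subsubsection*{$\sL$-liftings}
The {\em $\sL$-lifting} of $z\in\Ch^*(X_K)$ is its unique lifting of the form $z^\sL=\alpha^0\cl(z)+\alpha^1z^0$ with $z^0\in G^1$. By the theorem, the {\em $\sL$-height pairing} $(z_1^\sL,z_2^\sL)$ equals $(z_1^0,z_2^0)_{\mathrm{BB}}$, so it extends the Beilinson--Bloch pairing.

\begin{cor}
Under the same assumptions, $z^\sL$ is the only admissible lifting of $z$ with $\cl(\Lambda z^\sL)=\Lambda\,\cl(z)$. If $\bar z$ is any admissible lifting, then
$$z^\sL=\bar z+\beta\big(\Lambda\,\cl(z)-\cl(\Lambda\bar z)\big).$$
\end{cor}

\begin{proof}
By \eqref{eq-mat}, the map $\Lambda\circ\cl-\cl\circ\Lambda$ vanishes on $\Img\alpha^0+\Img\alpha^1$ and equals $-\beta^{-1}$ on $B^*(X)$.
\end{proof}

\subsection{Arithmetic standard conjectures}

{\em Beilinson's conjecture} \cite{Be} says that $\Ch^*(X_K)^0$ is polarized by the height pairing, with center $(n+1)/2$. The next result is \cite[Theorem 2.3.2]{Zh}, where the two extra assumptions in part 3 are imposed in all three parts.

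\begin{thm}\label{thm-comp}
Assume Conjecture \ref{conj-loc}.
\begin{enumerate}
\item Conjecture \ref{conj-gs} is equivalent to its analogue for $\oCh^*(X)$.
\item Conjecture \ref{conj-gs} implies Beilinson's conjecture.
\item Suppose that $A^*(X_K)$ is polarized and that $B^*(X)\times A^{n+1-*}(X_K)\to\BR$ is perfect. Then Beilinson's conjecture implies Conjecture \ref{conj-gs} for $L\otimes f^*D$, whenever $D$ is a (hermitian) line bundle on $S$ of large enough degree.
\end{enumerate}
\end{thm}

\begin{proof}
Part 1 is Lemma \ref{lem-adm}. Part 2 is the last assertion of Proposition \ref{prop-pol}, whose hypotheses were checked in the proof of Theorem \ref{thm-main}.

For part 3, note that multiplication by $\epsilon$ equals $w_s^{-1}i_{s*}\omega_s$ for a smooth closed fiber $X_s$. It therefore induces an $\sL$-linear map $\epsilon:A^*(X_K)\to B^{*+1}(X)$ with $(\epsilon x,y)=\deg(x\cdot y)$. This map is injective by the first assumption, and then bijective by the second. Twisting by $D$ leaves the admissible classes unchanged and replaces $\sL$ by $\sL+(\deg D)\epsilon$. Now apply Proposition \ref{prop-conv} and part 1.
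\end{proof}

\appendix
\section{Lefschetz modules}\label{sec-lef}

This appendix uses no result from the preceding sections. We work over a field $E$ of characteristic $0$, and we use one classical fact about $\mathfrak{sl}_2$. An $\sL$-module $A$ is Lefschetz with center $a$ if and only if it has an operator $\Lambda$ of degree $-1$ with
$$[\sL,\Lambda]=2i-2a\quad\text{on }A^i.$$
Infinite dimension causes no trouble, since the grading is bounded and so every vector generates a finite-dimensional representation. In particular, a graded subspace stable under $\sL$ and $\Lambda$ is Lefschetz with center $a$, and so is the quotient by it.

Let $A$ and $B$ be Lefschetz with centers $a$ and $b$. For a linear map $f:A\to B$ of degree $d$, define its {\em weight} to be $2(d+a-b)$, and put
$$[\sL,f]=\sL f-f\sL,\qquad f'=\Lambda f-f\Lambda .$$
The Leibniz rule $(gf)'=g'f+gf'$ holds. By the Jacobi identity, $[\sL,f']-[\sL,f]'$ is $f$ times its weight. So these two operations make the graded space $\Hom^*(A,B)$ a Lefschetz module with center $b-a$. The next lemma is the usual computation with a highest weight vector.

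\begin{lem}\label{lem-wt}
Let $f$ be $\sL$-linear of weight $r$. Then $[\sL,f']=rf$. Moreover $f=0$ if $r<0$, $f'=0$ if $r=0$, and $f''=0$ if $r=1$.
\end{lem}

\begin{proof}
Induction gives $[\sL,f^{(k)}]=k(r+1-k)f^{(k-1)}$ for $k\ge1$. For degree reasons, $f^{(k)}=0$ for some $k$. If $f\ne0$, the least such $k$ is positive, and the formula forces $k=r+1$.
\end{proof}

\begin{cor}\label{cor-wt}
\leavevmode
\begin{enumerate}
\item The operator $\Lambda$ is unique. If $a=b$, the kernel and cokernel of an $\sL$-linear map $A\to B$ of degree $0$ are Lefschetz with center $a$.
\item An $\sL$-adjoint pairing $A^*\times B^{m-*}\to E$ is $\Lambda$-adjoint if $m=a+b$, and is zero if $m>a+b$.
\end{enumerate}
\end{cor}

\begin{proof}
The maps in part 1, including the identity, have weight $0$ and so commute with $\Lambda$. For part 2, the graded dual of $B$ with the transposed operators is Lefschetz with center $-b$. The pairing is an $\sL$-linear map from $A$ to this dual, of weight $2(a+b-m)$.
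\end{proof}

\subsection{Two-step filtrations}

The following result, from \cite[Proposition A.1.1]{Zh}, is used only for \eqref{eq-harm} and Proposition \ref{prop-conv}.

\begin{prop}\label{prop-two}
If $a=b+\frac12$, every extension $0\to A\to P\to B\to0$ of $\sL$-modules has a unique $\sL$-linear graded section.
\end{prop}

\begin{proof}
A graded section $\sigma$ has defect $[\sL,\sigma]\in\Hom^1(B,A)$, and $\sigma$ can be changed by any element of $\Hom^0(B,A)$. The map $[\sL,\cdot]:\Hom^0(B,A)\to\Hom^1(B,A)$ is bijective, because $\Hom^*(B,A)$ has center $\frac12$.
\end{proof}

\subsection{Three-step filtrations}\label{ss-three}

From now on, $V=F^0\supset F^1\supset F^2$ is a filtered $\sL$-module. We write
$$W=V/F^1,\qquad M=F^1/F^2,\qquad U=F^2,\qquad U\overset\iota\lra V\overset\pi\lra W.$$
The next theorem contains \cite[Theorem A.2.1]{Zh}. It needs no pairing, so it also covers the application to $\ell$-adic cohomology made in \cite[\S2.4]{Zh}.

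\begin{thm}\label{thm-three}
Let $W$, $V$, $U$ be Lefschetz with centers $n/2$, $(n+1)/2$, $(n+2)/2$. The map $\gamma=\pi\Lambda\iota:U^{*+1}\to W^*$ is $\sL$-linear. It is bijective if and only if $M$ is Lefschetz with center $(n+1)/2$. In that case exactly one splitting satisfies \eqref{eq-char}. With $\beta=\gamma^{-1}$, this splitting is given by
$$\alpha^0=\iota'\beta,\qquad \Img\alpha^1=\Ker\pi\cap\Ker\pi',\qquad \alpha^2=\iota,$$
and it satisfies \eqref{eq-mat}.
\end{thm}

\begin{proof}
Both $\iota$ and $\pi$ have weight $1$, so Lemma \ref{lem-wt} gives
\begin{equation}\label{eq-one}
[\sL,\iota']=\iota,\qquad[\sL,\pi']=\pi,\qquad\iota''=0,\qquad\pi''=0.
\end{equation}
Differentiating $\pi\iota=0$ twice, we get
\begin{equation}\label{eq-two}
\pi\iota'=-\pi'\iota=\gamma,\qquad\pi'\iota'=0.
\end{equation}
In particular $[\sL,\gamma]=\pi[\sL,\iota']=\pi\iota=0$. By \eqref{eq-one}, the subspaces
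$$N=\Ker\pi\cap\Ker\pi',\qquad C=\Img\iota+\Img\iota'$$
are stable under $\sL$ and $\Lambda$. Thus $N$ and $V/C$ are Lefschetz with center $(n+1)/2$.

\smallskip
{\em Invertibility.} Suppose that $M$ is also Lefschetz with this center. By \eqref{eq-two},
$$\Ker\gamma=\Ker(N\to M),\qquad\Coker\gamma=\Coker(M\to V/C).$$
By Corollary \ref{cor-wt}(1), both are Lefschetz with center $(n+1)/2$. The inclusion $\Ker\gamma\to U$ and the projection $W\to\Coker\gamma$ then have weight $-1$, so they vanish by Lemma \ref{lem-wt}. Hence $\gamma$ is bijective.

\smallskip
{\em Existence.} Suppose that $\gamma$ is bijective. By \eqref{eq-two}, the composite
$$U\oplus U\xrightarrow{\ (\iota',\,\iota)\ }V\xrightarrow{\ (\pi,\,-\pi')\ }W\oplus W$$
is $\gamma\oplus\gamma$. Therefore $V=\Img\iota'\oplus N\oplus U$ and $F^1=N\oplus U$. So $N\to M$ is an isomorphism of $\sL$-modules, and $M$ is Lefschetz with center $(n+1)/2$. Let $\alpha^1$ be the inverse isomorphism, and let $\alpha^0=\iota'\beta$, which is a section of $\pi$. The maps $\alpha^1$ and $\beta$ are $\sL$-linear of weight $0$, so they commute with $\Lambda$. Now \eqref{eq-one} and the definition of $\iota'$ read
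$$\sL\alpha^0=\alpha^0\sL+\iota\beta,\qquad\Lambda\alpha^0=\alpha^0\Lambda,\qquad\Lambda\iota=\iota\Lambda+\alpha^0\beta^{-1}.$$
This proves \eqref{eq-mat}, and hence \eqref{eq-char}.

\smallskip
{\em Uniqueness.} Let $\tilde\alpha$ also satisfy \eqref{eq-char}. The differences $\tilde\alpha^1-\alpha^1$ and $\tilde\alpha^0-\alpha^0$ induce $\sL$-linear maps $M\to U$ and $W\to M$ of weight $-1$, which must vanish. So $\tilde\alpha^1=\alpha^1$, and $\tilde\alpha^0-\alpha^0$ takes values in $U$. Applying $\pi$ to the last condition of \eqref{eq-char} gives $\pi'\tilde\alpha^0=0=\pi'\alpha^0$. Since $\pi'\iota=-\gamma$ is injective, $\tilde\alpha^0=\alpha^0$.
\end{proof}

\subsection{Symmetric pairings}

For the rest of the appendix, $V$ has a symmetric $\sL$-adjoint pairing $V^*\times V^{n+1-*}\to E$ with $(F^1,F^2)=0$. It induces a pairing on $M$, and a pairing between $U$ and $W$ given by $\pair{u,\pi v}=(\iota u,v)$.

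\begin{prop}\label{prop-pair}
Let $W$, $V$, $U$ be as in Theorem \ref{thm-three}. Then $C\perp N$. If $\gamma$ is bijective, then $\alpha^1$ is an isometry, $\Img\alpha^0$ is orthogonal to $\Img\alpha^0+\Img\alpha^1$, and $\pair{\beta x,y}$ is symmetric in $x,y\in W$.
\end{prop}

\begin{proof}
Both $(\cdot,\cdot)$ and $\pair{\cdot,\cdot}$ are $\Lambda$-adjoint by Corollary \ref{cor-wt}(2). Hence
$$(\iota'u,v)=\pair{u,\pi\Lambda v}-\pair{u,\Lambda\pi v}=-\pair{u,\pi'v}.$$
So $\Img\iota'$ is orthogonal to $\Ker\pi'$, which contains $\Img\iota'$ and $N$. Also $U\perp N$, as $N\subset F^1$. This gives both orthogonality statements. Any section of $F^1\to M$ is an isometry. Finally, taking $u=\beta x$ and $v=\iota\beta y$ in the formula gives $\pair{\beta y,x}=\pair{\beta x,y}$.
\end{proof}

\subsection{Standard conjectures}

Now take $E=\BR$. We no longer suppose in advance that the modules are Lefschetz. The first proposition shows that positivity supplies the hypotheses of Theorem \ref{thm-three}.

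\begin{prop}\label{prop-pol}
Let $V$ be polarized with center $(n+1)/2$. Suppose that $W$ is an $\sL$-submodule of a finite-dimensional Lefschetz module with center $n/2$, and that no nonzero element of $W$ is orthogonal to $U$. Then $W$, $M$, $U$ are Lefschetz with centers $n/2$, $(n+1)/2$, $(n+2)/2$, and $M$ is polarized.
\end{prop}

\begin{proof}
The pairing on $V$ is non-degenerate, so $\pair{\cdot,\cdot}$ is a perfect pairing of finite-dimensional spaces. For $i<n/2$, the maps
$$\sL^{n-2i}:W^i\lra W^{n-i},\qquad\sL^{n-2i}:U^{i+1}\lra U^{n+1-i}$$
are transposes of each other. The first is injective by hypothesis. An element $u$ killed by the second is primitive in $V$, and $(u,\sL^{n-1-2i}u)=0$ because $U$ is isotropic; so $u=0$. Both maps are therefore bijective, and $W$ and $U$ are Lefschetz.

The Lefschetz submodule $C\cap N$ of $V$ is isotropic by Proposition \ref{prop-pair}. It has no nonzero primitive element, so it vanishes. It contains $\Ker\gamma=U\cap N$, and $\dim U=\dim W$; so $\gamma$ is bijective. Then $\alpha^1$ identifies $M$ isometrically with the Lefschetz submodule $N$ of $V$, which is polarized.
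\end{proof}

The converse is needed only for Theorem \ref{thm-comp}(3). The corresponding statements in \cite{Ta} and \cite[Theorem A.4.3]{Zh} are proved by computing with primitive classes. We pass instead to a limit in which the variety behaves like a product with $\BP^1$.

\begin{prop}\label{prop-conv}
Let $M$ be polarized with center $(n+1)/2$. Let $W$ be finite-dimensional and polarized with center $n/2$ by a pairing $(\cdot,\cdot)_W$. Let $\epsilon:W^*\to U^{*+1}$ be an $\sL$-linear bijection with $\pair{\epsilon x,y}=(x,y)_W$. Then $V$ is polarized for $\sL_c=\sL+c\epsilon\pi$ when $c$ is large.
\end{prop}

\begin{proof}
Proposition \ref{prop-two} gives $\sL$-linear sections $\sigma:M\to F^1$ and $\tau:W\to V/U$. Let $P\subset V$ be the preimage of $\tau W$. Then $V=\sigma M\oplus P$, and both summands are stable under $\sL_c$. The pairing between them factors through $M\times W$, so it vanishes by Corollary \ref{cor-wt}(2). Since $\sL_c=\sL$ on $\sigma M$, it remains to treat the finite-dimensional space $P$.

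Choose a graded section $t:W\to P$ and write $\sL t=t\sL+\epsilon e$ with $e:W\to W$. In the coordinates $(x,y)\mapsto tx+c\epsilon y$ on $P$, the operator $\sL_c$ and the pairing divided by $c$ become
$$(x,y)\longmapsto(\sL x,\ \sL y+x+c^{-1}ex),\qquad (x_1,y_2)_W+(y_1,x_2)_W+c^{-1}(tx_1,tx_2).$$
As $c\to\infty$, these tend to the operator and the pairing of $W\otimes H^{2*}(\BP^1,\BR)$. By the Lefschetz decomposition, $W$ is an orthogonal sum of copies of modules $H^{2*-2j}(\BP^{n-2j},\BR)$, with pairing multiplied by $(-1)^j$. So the limit is polarized, by the Hodge--Riemann relations for $\BP^{n-2j}\times\BP^1$. Being polarized is an open condition in finite dimension: hard Lefschetz is open, the primitive subspaces then vary continuously, and definiteness is open. Hence $P$ is polarized for large $c$.
\end{proof}

\end{document}
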